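\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{center}
{\LARGE\bf Complete Covariance of the\\[2mm] Generalized WDVV Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\begin{quotation}
Mironov and Morozov showed that a solution of the linear problem attached to the generalized WDVV equations produces a new prepotential with the same period matrix. We construct transformations from arbitrarily many such solutions and prove that they connect any two semisimple prepotentials. No constant metric is assumed. This gives the general local semisimple solution, which depends on $r(r-1)/2$ functions of two variables. For $r\ge3$ the contact symmetries form the group $PSp(2r+2,\C)$. Together with the Mironov--Morozov transformations they reach every semisimple solution to any finite order, but in general not exactly.
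\end{quotation}

\section{Summary}

Let $F(t^1,\dots,t^r)$ be holomorphic near a point $o$, and put $(F_k)_{ij}=F_{,ijk}$. The generalized WDVV equations \cite{MMM} require that, for a combination $G=\eta^k(t)F_k$ invertible at $o$,
\begin{equation}\label{wdvv}
F_iG^{-1}F_j=F_jG^{-1}F_i,\qquad\text{i.e.}\quad [C_i,C_j]=0,\quad C_k=G^{-1}F_k .
\end{equation}
A \emph{solution} always means such a germ.\footnote{The indices $I,J$ run over $0,\dots,r$, and $t^0=1$. Repeated $i,j,k,l,I,J$ are summed. The indices $a,b,c$ run over $1,\dots,r$ and are summed only where indicated. The $e_a$ are the standard basis vectors, and $T$ denotes transposition without complex conjugation.} The product $x\circ y=x^kC_ky$ is commutative and associative, with unit $\eta$. The span of the $C_k$ is therefore an algebra, and neither this algebra nor the validity of (\ref{wdvv}) depends on the choice of $G$. The solution is \emph{semisimple} if the algebra has no nilpotents at $o$.

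In terms of the period matrix $\tau_{ij}=F_{,ij}$, the linear problem of \cite{Mo} reads
\begin{equation}\label{ls}
d\tau_{ij}\wedge d\psi^j=0 .
\end{equation}
The main result of \cite{MM} is that $\tilde t=\psi(t)$, $\tilde\tau=\tau$ defines a new solution of (\ref{wdvv}). We call this an \emph{MM transformation}. The description of all transformations was left open in \cite{MM}, and the review \cite{Mi} also asks how wide the class of solutions is. We answer both questions in the semisimple case.

Take two matrices whose columns solve (\ref{ls}),
\[
\Psi=(\psi_0,\psi_1,\dots,\psi_r),\qquad X=(\chi_1,\dots,\chi_m),\qquad 0\le m\le\infty .
\]
For $m=\infty$ we require $\sum_\mu\sup|\chi_\mu|^2<\infty$ on a fixed neighbourhood of $o$, and infinite matrices act on $\ell^2$. Define $A,B,M$ by
\begin{equation}\label{ABM}
dA=\Psi^Td\tau\,\Psi,\qquad dB=X^Td\tau\,\Psi,\qquad dM=X^Td\tau\,X ,
\end{equation}
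with $B(o)=0$, $M(o)=1$ and any symmetric $A(o)$. Put
\begin{equation}\label{schur}
\tilde\Theta=A-B^TM^{-1}B,\qquad \tilde\Psi=\Psi-XM^{-1}B=(\tilde\psi_0,\,g),
\end{equation}
where $g$ is an $r\times r$ matrix. The new times and prepotential are
\begin{equation}\label{tr}
\tilde t=-g^{-1}\tilde\psi_0,\qquad \tilde F=\tfrac12\,\tilde\Theta_{IJ}\,\tilde t^I\tilde t^J .
\end{equation}
If $g(o)$ is invertible and the $\tilde t^i$ are local coordinates, we call (\ref{tr}) a \emph{transformation of rank $m$}.

\begin{theorem}[covariance]\label{T1}
For every solution $F$, semisimple or not, $\tilde F(\tilde t)$ is a solution. Its period matrix is $\tilde\tau_{ij}=\tilde\Theta_{ij}$ and satisfies $d\tilde\tau=g^Td\tau\,g$. The algebras of $F$ and $\tilde F$ at corresponding points are isomorphic.
\end{theorem}

Our main result is that in the semisimple case nothing is missing from this family.

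\begin{theorem}[completeness]\label{T2}
{\rm(a)} Any semisimple solution is carried to any other one with the same $r$ by a single transformation {\rm(\ref{tr})}.

{\rm(b)} The semisimple solutions are exactly the following. Choose constants $A^0_{IJ}=A^0_{JI}$ and holomorphic germs at the origin $y_{aI}(x)$ and $K_{ab}(x,x')=K_{ba}(x',x)$, with $K_{aa}=0$. For small $u\in\C^r$ solve the linear equation
\begin{equation}\label{glm}
w_{aI}(x;u)+\sum_b\int_0^{u_b}K_{ab}(x,x')\,w_{bI}(x';u)\,dx'=y_{aI}(x),
\end{equation}
and define $t(u)$ and $F$ by
\begin{equation}\label{gen}
w_{aI}(u_a;u)\,t^I=0,\qquad
F=\frac12\,t^It^J\Big(A^0_{IJ}+\sum_a\int_0^{u_a}y_{aI}(x)\,w_{aJ}(x;u)\,dx\Big).
\end{equation}
The only conditions are $\det y_{ai}(0)\ne0$ and $y'_{aI}(0)\,t^I(0)\ne0$ for all $a$. The data are determined by $F$ up to renumbering and reparametrizing the individual $u_a$, and a choice of $r$ signs.
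\end{theorem}

Next we single out the transformations that need no auxiliary solutions. Write $p_i=F_{,i}$ and $p_0=2F-t^ip_i$. Then $(t^I;p_I)$ are coordinates in an affine chart of $\mathbb P^{2r+1}$, and
\[
t^Idp_I-p_Idt^I=2(dF-p_idt^i).
\]
Hence $PSp(2r+2,\C)$ acts on the variables $(t^i,F,p_i)$ by contact transformations. We call these \emph{symplectic transformations}.

\begin{theorem}[contact symmetries]\label{T3}
If a symplectic transformation takes the $1$-jet graph of a solution to the $1$-jet graph of a function, it acts as a transformation {\rm(\ref{tr})} of rank at most $r+1$.

Conversely, let $r\ge3$ and let $\mathcal T$ be a holomorphic contact transformation on a connected domain. Suppose that $\mathcal T$ takes semisimple solutions to solutions whenever the image is a $1$-jet graph. Then $\mathcal T$ is symplectic.
\end{theorem}

The last theorem determines how far the MM and symplectic transformations reach.

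\begin{theorem}[finite chains]\label{T4}
{\rm(a)} The result of a finite-rank transformation of a semisimple solution can also be obtained by a finite chain of MM and symplectic transformations.

{\rm(b)} For any semisimple $F,F'$ with the same $r$ and any $n\ge3$, some transformation of $F$ of rank at most $r(n-2)$ has the same $n$-jet as $F'$.

{\rm(c)} For $r\ge2$ there are semisimple solutions that cannot be obtained from any solution with a constant metric $G$ by any finite chain of finite-rank transformations.
\end{theorem}

In particular, the case $m=\infty$ cannot be omitted from Theorem \ref{T2}.

\section{Comments}

\noindent{\bf 2.1.} The MM transformations are the case $m=0$, $\Psi=(-\psi,1)$. They are the only ones that preserve the period matrix, because $\tilde\tau=\tau$ forces $d\tau\wedge d\tilde t=0$. For a constant metric, transformations with $\tilde\tau=\tau$ include Dubrovin's Legendre transformations \cite{D} and the generalized ones studied in \cite{SS,BFKPS}. An analogue for the oriented associativity equations is given in \cite{Se}.

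\medskip\noindent{\bf 2.2.} The group $Sp(2r+2,\C)$ contains the electric-magnetic dualities, under which (\ref{wdvv}) is covariant by \cite{dWM}. It also contains the linear changes of $t^0,\dots,t^r$, which are natural in the homogeneous formulation recalled in \cite{MM}. Dubrovin's inversion \cite{D} combines one of these changes with a partial duality. We claim no novelty for these invariances. Lie symmetries of the WDVV equations were computed in \cite{GMP}, and Theorem \ref{T3} may overlap with that work. The principal new statements are Theorems \ref{T2} and \ref{T4}.

\medskip\noindent{\bf 2.3.} The closest earlier results concern solutions with a constant metric. There the twisted loop group acts \cite{vdL,Gi,CKS}, and Givental showed that it is transitive on semisimple Frobenius structures. Semisimple solutions with a constant metric depend only on functions of one variable. Theorem \ref{T4}(c) shows that this class does not exhaust (\ref{wdvv}), even after it is enlarged by all the transformations of 2.1 and 2.2. A geometric reformulation of (\ref{wdvv}) without a constant metric was given by Magri \cite{Ma}.

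\medskip\noindent{\bf 2.4.} Several of our tools are classical. Canonical coordinates and rotation coefficients are used as in \cite{D}, but without the flatness condition. Lemma \ref{Lgoursat} is Darboux's existence theorem \cite{Da}, with the estimates we need. In canonical coordinates, (\ref{schur}) becomes the vectorial fundamental transformation of the symmetric Darboux system \cite{LM}. Equation (\ref{glm}) is a finite-interval form of the dressing equation \cite{Z}. What we add is their lift to arbitrary solutions of (\ref{wdvv}), the proof that a convergent dressing joins any two semisimple solutions, and the comparison of finite and infinite rank.

\medskip\noindent{\bf 2.5.} For the pure $SU(r+1)$ Seiberg--Witten theory, the residue formula of \cite{MMM} writes $F_{,ijk}$ at a generic point as a sum of $r$ cubes. This prepotential is therefore semisimple. By Theorem \ref{T2} it is locally a transform of $\sum_a(t^a)^3/6$, and of every semisimple Frobenius potential of dimension $r$.

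\section{Infinitesimal variations}

Equation (\ref{ls}) for $\chi$ says that $F_{,ijl}\chi^l_{,k}$ is totally symmetric. Equivalently, there is a function $f$ with
\begin{equation}\label{scalar}
f_{,ij}=F_{,ijl}\chi^l .
\end{equation}
Differentiating $f^2/2$ three times gives
\[
\big(\tfrac12f^2\big)_{,ijk}=f\chi^lF_{,ijkl}+F_{,ljk}V^l_i+F_{,ilk}V^l_j+F_{,ijl}V^l_k,
\qquad V^l_k=\chi^lf_{,k}+\tfrac13f\chi^l_{,k}.
\]
The first term shifts the point at which the cubic form $F_{,ijk}$ is evaluated. The others change the basis in which it is written. Both operations preserve (\ref{wdvv}). By polarization,
\begin{equation}\label{fh}
\delta F=f\,h
\end{equation}
solves the linearized equations for any two functions $f,h$ of the type (\ref{scalar}).

The choice $h=1$ is the variation of \cite{MM}. The $2r+2$ functions $t^I,p_I$ are of the type (\ref{scalar}), and their products generate the symplectic transformations. For a constant metric, the products of two wave functions with opposite spectral parameters are the variations of \cite{CKS}. Formula (\ref{tr}) is the finite form of (\ref{fh}).

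We shall also need the linearization at a cubic. Call a cubic form a \emph{Fermat form} if it is a sum of cubes of $r$ independent linear forms.

\begin{lemma}\label{Lcubic}
Let $r\ge3$ and let $\beta$ be a cubic form. If $q+\beta$ satisfies {\rm(\ref{wdvv})} for every Fermat form $q$, then $\beta=0$.
\end{lemma}

\begin{proof}
Fix any basis and let $q=\sum_a(t^a)^3/6$. By homogeneity, $q+\epsilon\beta$ satisfies (\ref{wdvv}) for $\epsilon\neq0$. Its matrices are $P_a+\epsilon\beta_a$, where $P_a=e_ae_a^T$. Take $G=1+\epsilon\sum_c\beta_c$. At first order in $\epsilon$, the matrix
\[
\beta_aP_b+P_a\beta_b-P_a\Big(\sum_c\beta_c\Big)P_b
\]
must be unchanged under $a\leftrightarrow b$. For distinct $a,b,c$, the $(a,c)$ entry of this condition is $\beta_{,abc}=0$. The basis was arbitrary, so the polarization of $\beta$ vanishes on all independent triples of vectors. Hence $\beta=0$.
\end{proof}

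\section{Proof of covariance}

We prove Theorem \ref{T1}. If $\psi$ and $\chi$ solve (\ref{ls}), then
\[
d(\psi^Td\tau\,\chi)=d\psi^T\wedge d\tau\,\chi-\psi^Td\tau\wedge d\chi=0 .
\]
So the forms in (\ref{ABM}) are closed, and $A,B,M$ are obtained by integration along rays from $o$. For $m=\infty$, the summability condition makes $X$ a holomorphic function with values in bounded operators $\ell^2\to\C^r$. Then $B$ and $M$ are holomorphic in operator norm. In all cases $M$ is symmetric and invertible near $o$.

From (\ref{ABM}) and (\ref{schur}) we get
\begin{equation}\label{key}
d(M^{-1}B)=M^{-1}X^Td\tau\,\tilde\Psi,\qquad d\tilde\Theta=\tilde\Psi^Td\tau\,\tilde\Psi .
\end{equation}
By the definition of $\tilde t$ we have $\tilde\Psi=g\,(-\tilde t,1)$, and this matrix annihilates the vector $(\tilde t^J)$. Thus $(d\tilde\Theta_{IJ})\,\tilde t^J=0$, and consequently
\[
d\tilde F=\tilde\Theta_{iJ}\tilde t^J\,d\tilde t^i,\qquad
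d(\tilde\Theta_{iJ}\tilde t^J)=\tilde\Theta_{ij}\,d\tilde t^j .
\]
So $\tilde\tau_{ij}=\tilde\Theta_{ij}$, and (\ref{key}) gives $d\tilde\tau=g^Td\tau\,g$. In other words,
\[
\tilde F_k=\frac{\partial t^l}{\partial\tilde t^k}\;g^TF_l\,g .
\]
The matrix $\tilde G=g^TGg$ is therefore an invertible combination of the $\tilde F_k$. The span of the matrices $\tilde G^{-1}\tilde F_k$ is the span of the $g^{-1}C_lg$. These commute and form an algebra isomorphic to the original one. \qed

\medskip
The identity transformation has $m=0$, $\Psi=\Psi_*$ and $A=\Theta$, where
\begin{equation}\label{Theta}
\Psi_*=(-t,1),\qquad \Theta_{ij}=\tau_{ij},\quad \Theta_{0i}=p_i-\tau_{ij}t^j,\quad
\Theta_{00}=2F-2t^ip_i+\tau_{ij}t^it^j .
\end{equation}
Here $\Theta$ is the Hessian of $(t^0)^2F(t/t^0)$. One checks directly that $d\Theta=\Psi_*^Td\tau\,\Psi_*$ and $p_I=\Theta_{IJ}t^J$. The proof above shows that $\tilde\Theta$ is the matrix (\ref{Theta}) of $\tilde F$.

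\section{Proof of completeness}

We attach to each semisimple solution a solution $\gamma$ of the symmetric Darboux system. We then choose $X$ so as to change $\gamma$ at will, and finally we choose $\Psi$. Below $U=\operatorname{diag}(u_1,\dots,u_r)$ and $\partial_a=\partial/\partial u_a$.

\begin{lemma}\label{Lcanon}
For a semisimple solution there are coordinates $u$ vanishing at $o$ and an invertible matrix $\Phi(u)$ such that
\begin{equation}\label{rauch}
d\tau=\Phi^TdU\,\Phi .
\end{equation}
There are functions $\gamma_{ab}=\gamma_{ba}$, $a\ne b$, such that $\psi$ solves {\rm(\ref{ls})} if and only if $\phi=\Phi\psi$ solves
\begin{equation}\label{lin}
\partial_b\phi_a=\gamma_{ab}\phi_b\qquad(a\ne b).
\end{equation}
They satisfy
\begin{equation}\label{darboux}
\partial_c\gamma_{ab}=\gamma_{ac}\gamma_{cb}\qquad(a,b,c\ \text{distinct}).
\end{equation}
\end{lemma}

\begin{proof}
The primitive idempotents of the product $\circ$ are holomorphic near $o$. Since $F_{,ijk}x^iy^jz^k=G(x\circ y,z)$, the cubic form is diagonal in this basis. Its diagonal entries are nonzero because $G$ is invertible. Thus $F_{,ijk}=\sum_aL_{ai}L_{aj}L_{ak}$ with $L$ invertible, and $d\tau=L^T\theta L$, where $\theta$ is the diagonal matrix of the independent $1$-forms $\theta_a=L_{ak}dt^k$.

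Put $\alpha=dL\,L^{-1}$. The equation $d(d\tau)=0$ reads
\begin{equation}\label{struct}
d\theta_a=2\theta_a\wedge\alpha_{aa},\qquad
\theta_a\wedge\alpha_{ab}+\theta_b\wedge\alpha_{ba}=0\quad(a\ne b).
\end{equation}
By the first equation and the Frobenius theorem, $\theta_a=h_a^2\,du_a$ for some functions $h_a\neq0$ and $u_a$. This gives (\ref{rauch}) with $\Phi_{ai}=h_aL_{ai}$.

Now (\ref{struct}) holds equally with $du_a$ in place of $\theta_a$ and with $\alpha=d\Phi\,\Phi^{-1}$. It yields
\begin{equation}\label{alpha}
du_a\wedge\alpha_{aa}=0,\qquad du_a\wedge\alpha_{ab}=\gamma_{ab}\,du_a\wedge du_b,\qquad\gamma_{ab}=\gamma_{ba}.
\end{equation}
Equation (\ref{ls}) is $dU\wedge(d\phi-\alpha\phi)=0$, which by (\ref{alpha}) is (\ref{lin}). Cross-differentiating (\ref{lin}) gives
\[
(\partial_c\gamma_{ab}-\gamma_{ac}\gamma_{cb})\,\phi_b=(\partial_b\gamma_{ac}-\gamma_{ab}\gamma_{bc})\,\phi_c .
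\]
The columns of $\Phi$ solve (\ref{lin}), since constant $\psi$ solve (\ref{ls}). The rows of $\Phi$ are independent, so (\ref{darboux}) follows.
\end{proof}

The directions $\partial_a$ are exactly those on which $d\tau$ has rank one. So these \emph{canonical coordinates} are unique up to renumbering and substitutions $u_a=f_a(v_a)$. A substitution multiplies the row $\Phi_a$ by $h_a=\pm\sqrt{f_a'}$, and $\gamma_{ab}$ by $h_ah_b$.

The \emph{axis data} of a solution $\phi$ of (\ref{lin}) are the functions $y_a(x)=\phi_a(xe_a)$. We write $\|\cdot\|$ for the supremum of the moduli of all entries on a polydisc of radius $\rho$.

\begin{lemma}\label{Lgoursat}
A solution of {\rm(\ref{lin})} is determined by its axis data. A solution of {\rm(\ref{darboux})} is determined by the restrictions of the $\gamma_{ab}$ to the corresponding planes $(u_a,u_b)$.

Suppose that $\gamma$ solves {\rm(\ref{darboux})}, $\|\gamma\|\le\Gamma$ and $\delta:=r\Gamma\rho\le1/2$. Then all bounded holomorphic axis data $y$ occur, and
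\begin{equation}\label{est}
\|\phi\|\le2\|y\|,\qquad|\phi_a(u)-y_a(u_a)|\le2\delta\|y\| .
\end{equation}
\end{lemma}

\begin{proof}
In both systems, every Taylor coefficient not contained in the data is expressed through coefficients of lower degree. This proves uniqueness.

Let $u^{a,s}$ be the point obtained from $u$ by multiplying all coordinates except $u_a$ by $s$. In the equation
\begin{equation}\label{picard}
\phi_a(u)=y_a(u_a)+\sum_{b\ne a}u_b\int_0^1(\gamma_{ab}\phi_b)(u^{a,s})\,ds
\end{equation}
the integral operator has norm at most $\delta$. Iteration gives a solution that satisfies (\ref{est}).

Put $Z_{ab}=\partial_b\phi_a-\gamma_{ab}\phi_b$. Equations (\ref{picard}) and (\ref{darboux}) give, respectively,
\[
\sum_{b\ne a}u_bZ_{ab}=0,\qquad
\partial_cZ_{ab}-\partial_bZ_{ac}=\gamma_{ac}Z_{cb}-\gamma_{ab}Z_{bc}\quad(a,b,c\ \text{distinct}).
\]
If $Z\neq0$, let $Z^*$ be its homogeneous part of lowest degree. Then $\partial_cZ^*_{ab}=\partial_bZ^*_{ac}$. Differentiating the first relation in $u_c$ gives $(1+\sum_{b\ne a}u_b\partial_b)Z^*_{ac}=0$. So $Z^*=0$, a contradiction.
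\end{proof}

A \emph{frame} is an $r\times(r+1)$ matrix $\phi=(\phi_{aI})$ whose columns solve (\ref{lin}). If $\det\phi_{ai}(0)\ne0$, the equations $\phi_{aI}t^I=0$ define $t(u)$, and (\ref{lin}) gives $\phi_{ai}\,\partial_bt^i=-\delta_{ab}\,(\partial_a\phi_{aI})\,t^I$. So the $t^i$ are well defined and are coordinates exactly when
\begin{equation}\label{adm}
\det\phi_{ai}(0)\ne0,\qquad \partial_a\phi_{aI}(0)\,t^I(0)\ne0\quad\text{for all }a .
\end{equation}
We call such frames \emph{admissible}. The frame of the solution $F$ is $\Phi\Psi_*$. Since $d\Theta=\phi^TdU\phi$, a solution is determined by its frame and by $\Theta(o)$. The frame alone determines it up to a quadratic polynomial.

We now write (\ref{tr}) in canonical coordinates. Put $\phi=\Phi\Psi$, $\kappa=\Phi X$ and $\tilde\phi=\Phi\tilde\Psi=\phi-\kappa M^{-1}B$. The first equation of (\ref{key}) becomes $d(M^{-1}B)=M^{-1}\kappa^TdU\tilde\phi$. Hence, for the rows of $\tilde\phi$ and $a\ne b$,
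\begin{equation}\label{dress}
\partial_b\tilde\phi_a=\tilde\gamma_{ab}\tilde\phi_b,\qquad
\tilde\gamma_{ab}=\gamma_{ab}-(\kappa M^{-1}\kappa^T)_{ab}.
\end{equation}
The same computation applies with $\phi=\Phi$, and then $\tilde\phi(0)$ is invertible. So $\tilde\gamma$ satisfies (\ref{darboux}), as in Lemma \ref{Lcanon}. If $\tilde\phi$ is admissible, then $\tilde F$ has canonical coordinates $u$, coefficients $\tilde\gamma$ and frame $\tilde\phi$.

Introduce the $r\times r$ kernel $\cK(u,v)=\kappa(u)\kappa(v)^T$. We have
\[
M=1+\int_0^1\kappa(su)^TU\kappa(su)\,ds,\qquad B=\int_0^1\kappa(su)^TU\phi(su)\,ds .
\]
For small $u$, expansion of $M^{-1}$ gives
\begin{align}
\kappa M^{-1}\kappa^T&=\cK(u,u)+\sum_{n\ge1}(-1)^n\int_{[0,1]^n}
\cK(u,s_1u)\,U\cdots U\,\cK(s_nu,u)\,ds,\label{ser1}\\
\tilde\phi&=\phi+\sum_{n\ge1}(-1)^n\int_{[0,1]^n}
\cK(u,s_1u)\,U\cdots U\,\phi(s_nu)\,ds.\label{ser2}
\end{align}
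The $n$-th term of each series contains $n$ factors $U$, separated by the kernels $\cK(s_ju,s_{j+1}u)$.

Call $K_{ab}(x,x')=\cK_{ab}(xe_a,x'e_b)$ the \emph{axis kernel} of $X$. It satisfies $K(x,x')^T=K(x',x)$, and we call kernels with this property symmetric. By Lemma \ref{Lgoursat}, used in each variable, $K$ determines $\cK$. It therefore determines $\tilde\gamma$ and the map $\phi\mapsto\tilde\phi$.

\begin{lemma}\label{Lsquares}
Every symmetric holomorphic germ $K$ is the axis kernel of some $X$. If $K_{aa}=0$ for all $a$, then $\tilde\phi$ and $\phi$ have the same axis data.
\end{lemma}

\begin{proof}
Choose $\rho$ so that $K$ is bounded and Lemma \ref{Lgoursat} applies. Expand $K=\sum K^{\mu\nu}z_\mu(x)z_\nu(x')^T$ in the vectors $z_{(a,n)}=(2x/\rho)^ne_a$. The coefficients are symmetric, and by Cauchy's estimates they are absolutely summable. Hence
\[
K=\frac14\sum_{\mu,\nu}K^{\mu\nu}\big[(z_\mu+z_\nu)^{\otimes2}-(z_\mu-z_\nu)^{\otimes2}\big].
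\]
Absorbing square roots of the coefficients, we get $K=\sum_\mu y_\mu(x)y_\mu(x')^T$ with $\sum_\mu\sup|y_\mu|^2<\infty$ on $|x|<\rho/2$. Let $\kappa$ have as columns the solutions of (\ref{lin}) with axis data $y_\mu$. By (\ref{est}), $X=\Phi^{-1}\kappa$ satisfies the summability condition.

At $u=xe_a$ we have $U=xe_ae_a^T$. Row $a$ of each correction term in (\ref{ser2}) then contains the factor $K_{aa}(x,s_1x)$. This proves the second claim.
\end{proof}

\begin{lemma}\label{Lfix}
For any holomorphic germs $D_{ab}(x,x')=D_{ba}(x',x)$, $a\ne b$, there is a unique symmetric germ $K$ with $K_{aa}=0$ such that
\[
(\gamma_{ab}-\tilde\gamma_{ab})(xe_a+x'e_b)=D_{ab}(x,x')\qquad(a\ne b).
\]
\end{lemma}

\begin{proof}
Put $D_{aa}=0$. Fix a bound $\Gamma>0$ for $\gamma$ and $D$ near the origin. The radius $\rho$, and with it $\delta=r\Gamma\rho$, will be taken small. Let $\mathcal B$ be the Banach space of bounded holomorphic symmetric kernels on the bidisc of radius $\rho$ with $K_{aa}=0$.

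For $K\in\mathcal B$, apply Lemma \ref{Lgoursat} in each variable. This gives a symmetric kernel $\cK$, linear in $K$, with
\[
\|\cK\|\le4\|K\|,\qquad|\cK_{ab}(u,v)-K_{ab}(u_a,v_b)|\le6\delta\|K\| .
\]
Let $R(K)_{ab}(x,x')$ be the $(a,b)$ entry of the right side of (\ref{ser1}) at $u=xe_a+x'e_b$, and let $R(K)_{aa}=0$. We must solve $R(K)=D$.

The leading term of $R$ is linear and differs from the identity by at most $6\delta$ in norm. The $n$-th term is the restriction to the diagonal of an $(n+1)$-linear map of norm at most $4^{n+1}(r\rho)^n$. So for $8\delta<1$ the map $R$ sends the ball $\|K\|\le2\Gamma$ into $\mathcal B$, and on this ball $K\mapsto K-R(K)$ has Lipschitz constant at most
\[
6\delta+4\sum_{n\ge1}(n+1)(8\delta)^n .
\]
Choose $\rho$ so that this is at most $1/2$. Since $R(0)=0$, the map $K\mapsto D+K-R(K)$ is a contraction of the ball into itself. Its fixed point is the required kernel. Any two germs solving $R(K)=D$ lie in one such ball after $\Gamma$ is increased and $\rho$ decreased, so they coincide.
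\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $F$ and $F'$ be semisimple. Identify their domains by means of canonical coordinates, and let $\gamma',\phi',\Theta'$ be the coefficients, frame and Hessian (\ref{Theta}) of $F'$. By Lemmas \ref{Lfix} and \ref{Lsquares} there is an $X$ with $K_{aa}=0$ such that $\tilde\gamma_{ab}=\gamma'_{ab}$ on each plane $(u_a,u_b)$. Then $\tilde\gamma=\gamma'$ by Lemma \ref{Lgoursat}.

Let $\phi$ be the frame for $\gamma$ with the same axis data as $\phi'$. Take $\Psi=\Phi^{-1}\phi$ and $A(o)=\Theta'|_{u=0}$. Now $\tilde\phi$ and $\phi'$ solve the same system, and by Lemma \ref{Lsquares} they have the same axis data. So $\tilde\phi=\phi'$. This frame is admissible, and $\tilde\Theta=\Theta'$ at $u=0$. Therefore $\tilde t=t'$ and $\tilde F=F'$.

(b) Start from the solution $\sum_au_a^3/6$, for which $\Phi=1$ and $\gamma=0$. The rows of $\phi$ and $\kappa$ are then functions $y_a(u_a)$ and $\kappa_a(u_a)$ of one variable, and $K_{ab}(x,x')=\kappa_a(x)\kappa_b(x')^T$. Put $w_a(x;u)=y_a(x)-\kappa_a(x)M(u)^{-1}B(u)$. Then
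\[
\sum_b\int_0^{u_b}\kappa_b^Tw_b\,dx'=B-(M-1)M^{-1}B=M^{-1}B .
\]
So $w$ solves (\ref{glm}), whose solution is unique for small $u$ by contraction. Moreover,
\[
w_a(u_a;u)=\tilde\phi_a,\qquad A(o)+\sum_a\int_0^{u_a}y_a^Tw_a\,dx=\tilde\Theta .
\]
Thus (\ref{gen}) is (\ref{tr}) with $A(o)=A^0$. The frame $\tilde\phi$ has axis data $y$, so the stated conditions are (\ref{adm}).

By Theorem \ref{T1} every such $F$ is a semisimple solution, and by the proof of (a) every semisimple solution arises. Once the canonical coordinates and the signs of the rows of $\Phi$ are fixed, $y$ is the axis data of the frame, $A^0=\Theta(o)$, and $K$ is unique by Lemma \ref{Lfix}.
\end{proof}

\section{Proof of the classification of contact symmetries}

We prove Theorem \ref{T3}. Let $\sigma\in Sp(2r+2,\C)$ have blocks $\sigma_{11},\sigma_{12},\sigma_{21},\sigma_{22}$. The tangent spaces of the cone over the $1$-jet graph of $F$ are the graphs of $\Theta$. If the image is again a $1$-jet graph, then $S=\sigma_{11}+\sigma_{12}\Theta$ is invertible, and the new Hessian is $\tilde\Theta=(\sigma_{21}+\sigma_{22}\Theta)S^{-1}$.

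Let the subscript $o$ denote values at $o$, and put $N=\Theta-\Theta_o$. Since $\sigma$ is symplectic, $E=S_o^{-1}\sigma_{12}$ is symmetric and
\[
\tilde\Theta-\tilde\Theta_o=S_o^{-T}NS^{-1}=S_o^{-T}N(1+EN)^{-1}S_o^{-1}.
\]
Write $E=\Lambda\Lambda^T$, where $\Lambda$ has at most $r+1$ columns. Then
\[
(1+EN)^{-1}=1-\Lambda(1+\Lambda^TN\Lambda)^{-1}\Lambda^TN .
\]
So $\tilde\Theta$ is given by (\ref{schur}) with
\begin{equation}\label{spdata}
\Psi=\Psi_*S_o^{-1},\qquad X=\Psi_*\Lambda,\qquad A(o)=\tilde\Theta_o .
\end{equation}
Also $\tilde\Psi=\Psi_*S^{-1}$. The kernel of this matrix is spanned by $S\,(t^I)$, the vector of new homogeneous times. This proves the first statement.

For the converse, let $\mathcal T$ be as in the theorem. Its differential at a point $x$ multiplies the symplectic form of the contact plane by some $\lambda\ne0$. So $\tilde\tau$ is a fractional linear function of $\tau$, with coefficients depending on $x$. Call $\tau$ \emph{good} at $x$ if the total Jacobian $Q=\partial\tilde t/\partial t$, which depends only on $x$ and $\tau$, is invertible. The good $\tau$ form a dense open set, since a generic Lagrangian plane is transverse to a given one.

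At fixed $x$ we have $\delta\tilde\tau=\lambda Q^{-T}\delta\tau\,Q^{-1}$. By the chain rule, the cubic forms $q$ and $\tilde q$ of third derivatives are related by
\[
\tilde q=\lambda\,q\circ Q^{-1}+\beta(x,\tau).
\]
A Fermat form plus a quadratic polynomial is a semisimple solution. So for any $x$ and any good $\tau$, the first term on the right runs over all Fermat forms. Lemma \ref{Lcubic} gives $\beta=0$. Thus, at good jets, $\mathcal T$ takes quadratic polynomials to quadratic polynomials.

Let $\omega$ be the symplectic form on $\C^{2r+2}$, and let $W$ be a small ball in the affine chart. The $1$-jet graphs of quadratic polynomials are the Lagrangian subspaces $p_I=\Theta_{IJ}t^J$ with constant $\Theta$. Those that are good at $x$ sweep out a dense subset of the hyperplane $x^\perp$. By analytic continuation, the part of each one in $W$ is mapped into a Lagrangian subspace through $\mathcal Tx$. Hence
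\begin{equation}\label{perp}
\omega(x,x')=0\quad\Longrightarrow\quad\omega(\mathcal Tx,\mathcal Tx')=0\qquad(x,x'\in W).
\end{equation}

Consider the projective lines $\ell$ such that both $\ell$ and $\ell^\perp$ meet $W$. They form an open set, which contains the isotropic lines meeting $W$. For such a line, $\mathcal T(\ell^\perp\cap W)$ has dimension $2r-1$, so it spans a linear subspace of dimension at least $2r$. By (\ref{perp}), $\mathcal T(\ell\cap W)$ is orthogonal to that subspace and so lies on a line.

Thus $\mathcal T''_x(v,v)\wedge\mathcal T'_x(v)=0$ on a nonempty open set of pairs $(x,v)$, and therefore identically. So $\mathcal T$ maps all pieces of lines to pieces of lines. By the local fundamental theorem of projective geometry, a local biholomorphism with this property in dimension at least two is projective (see, e.g., \cite{Sh}). By (\ref{perp}) its matrix preserves $\omega$ up to a factor. Hence $\mathcal T\in PSp(2r+2,\C)$. \qed

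\section{Proof of the statements on finite chains}

We prove the three parts of Theorem \ref{T4} in turn.

\medskip\noindent{\bf (a)} We first show that two solutions with the same $\gamma$ are joined by a finite chain. Three moves are available.
\begin{itemize}
\item Passing between admissible frames that differ only in column $0$ is an MM transformation.
\item Exchanging columns $0$ and $j$ is the symplectic transformation $t^0\leftrightarrow t^j$. It preserves admissibility if $t^j(0)\ne0$, that is, if the columns other than $j$ are independent at $u=0$.
\item Adding a quadratic polynomial to $F$ is symplectic.
\end{itemize}
So we can pass between two admissible frames that differ in one column, provided their common columns are independent at $u=0$.

Given an admissible frame with columns $\phi^{(I)}$, take another frame with columns $\xi^{(I)}$ and form the mixed frames
\[
(\xi^{(0)},\dots,\xi^{(j-1)},\phi^{(j)},\dots,\phi^{(r)}),\qquad j=0,\dots,r+1 .
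\]
We require each mixed frame to be admissible, and the common columns of consecutive ones to be independent at $0$. Each requirement is the nonvanishing of a polynomial in the numbers $\xi_{aI}(0)$ and $\partial_a\xi_{aI}(0)$, which are free by Lemma \ref{Lgoursat}. None of these polynomials is zero. For the first kind take $\xi=\phi$. For the second kind use the independence of $\phi^{(1)},\dots,\phi^{(r)}$ at $0$. So a generic $\xi$ is joined to both of any two given admissible frames.

It remains to realize the change $\gamma\to\tilde\gamma$. Suppose first that $m=1$ and $\kappa(0)\ne0$. By Lemma \ref{Lgoursat} there is an admissible frame with $\phi^{(1)}=\kappa$, and we can pass to it. Apply the symplectic map $p\mapsto p-\Theta_o t$, followed by $t^1\mapsto t^1+p_1$. In (\ref{spdata}) it has $S_o=1$ and $X=e_1$, so $\Phi X=\kappa$. It therefore produces the change (\ref{dress}).

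For general finite $m$, the result $\tilde\gamma$ depends only on $\cK$. The kernel $\cK$ is unchanged if we append to $\kappa$ two columns $\zeta$ and $\sqrt{-1}\,\zeta$, where $\zeta$ solves (\ref{lin}) and $\zeta(0)\ne0$. It is also unchanged if we then multiply $\kappa$ on the right by a complex orthogonal matrix. For a generic such matrix all columns of $\kappa(0)$ are nonzero.

Finally, invert $M$ one pivot at a time. This shows that (\ref{dress}) is the change with $m=1$ defined by the first column, followed by the change defined by the transforms of the remaining columns. Indeed, by (\ref{key}) the matrix $M$ of the second step is the Schur complement of $M_{11}$. The transformed columns keep their values at $0$, so induction on $m$ completes the proof.

\medskip\noindent{\bf (b)} In the proof of Theorem \ref{T2}(a), keep $\Psi$ and $A(o)$, and replace $K$ by its Taylor polynomial of degree $n-3$. This is a symmetric tensor on the space of vector polynomials of degree at most $n-3$, which has dimension $r(n-2)$. It is therefore a sum of at most $r(n-2)$ squares.

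Iteration of (\ref{picard}) does not lower the order of vanishing, so $\cK$ changes by terms of order at least $n-2$. By (\ref{ser2}), $\tilde\phi$ changes by $O(|u|^{n-1})$. It stays admissible because $n\ge3$. Then $\tilde t$ changes by $O(|u|^{n-1})$ and $\tilde\Theta$ by $O(|u|^n)$. So the Hessians of $\tilde F$ and $F'$, as functions of the times, have the same $(n-2)$-jet. Their values and gradients at the base point agree as well.

\medskip\noindent{\bf (c)} By Theorem \ref{T1}, a chain ending at a semisimple solution starts at a semisimple one. Suppose the starting solution has a constant metric $G=\Phi^T\operatorname{diag}(\eta_a)\Phi$, where $\eta=\sum_a\eta_a\partial_a$. The diagonal part of $dG=0$ is $d\eta_a=-2\eta_a\alpha_{aa}$. By (\ref{alpha}), $\eta_a$ depends on $u_a$ only, and we can reparametrize so that $\eta_a=1$.

Then $dG=0$ says that $\alpha$ is antisymmetric, and (\ref{alpha}) gives $\alpha_{ab}=\gamma_{ab}(du_b-du_a)$. Hence $\sum_c\partial_c\Phi=0$ and $\sum_c\partial_c\gamma_{ab}=0$, which is the Darboux--Egorov condition of \cite{D}. Together with (\ref{darboux}), it expresses every first derivative of $\gamma_{ab}$ through $\partial_a\gamma_{ab}$ and products of the $\gamma$'s. So the $n$-jet of $\gamma$ at $0$ is a polynomial function of the $n$-jets of the $r(r-1)/2$ functions $\gamma_{ab}(xe_a)$, $a<b$.

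As shown in (a), a chain of total rank $m$ changes $\gamma$ by $m$ successive steps (\ref{dress}) of rank one. In each step the new $n$-jet is a polynomial in the old one and in the $n$-jets of the $r$ axis functions of $\kappa$. A final change of canonical coordinates adds the $n$-jets of the $r$ functions $h_a$, and a renumbering can be made at the start. Thus the $n$-jets of all reachable $\gamma$ lie in the image of a polynomial map in
\[
(n+1)\big(\tfrac12r(r-1)+rm+r\big)
\]
variables. The $n$-jet of $\gamma_{12}$ on the plane $(u_1,u_2)$ has $(n+1)(n+2)/2$ coefficients, which is more for large $n$. So for each $m$ there is a nonzero polynomial $\mathcal P_m$ in the Taylor coefficients of this restriction that vanishes for all solutions reachable with total rank $m$.

In the Banach space of bounded holomorphic functions on the unit bidisc, the zero set of each $\mathcal P_m$ is closed and nowhere dense. By Baire's theorem some function lies outside all these sets. By Lemma \ref{Lfix} with $\gamma=0$ and Theorem \ref{T2}(b), this function is the restriction of $\gamma_{12}$ for a semisimple solution. That solution is not reachable. \qed

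\section{Conclusion}

The transformations (\ref{tr}) preserve the generalized WDVV equations, and the semisimple germs form a single class under them. Whatever procedure turns one semisimple solution into another, its outcome is reproduced by (\ref{tr}). The invariance of the period matrix found in \cite{MM} characterizes the MM transformations. For the full family it is replaced by $d\tilde\tau=g^Td\tau\,g$.

Our results are local and holomorphic, and two questions remain open. First, the isomorphism type of the algebra is preserved, so the class of semisimple solutions cannot be enlarged in Theorem \ref{T2}, and we have not classified the other solutions up to (\ref{tr}). Second, we have not decided whether these transformations lift to the spectral curves of Seiberg--Witten theory, as asked in \cite{MM}.

\end{document}
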